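\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Global continuation of rotating vortex sheets]{Global continuation of uniformly-rotating vortex sheets: self-contact and stagnation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez-Serrano, Park, Shi and Yao found two branches of uniformly-rotating vortex sheets in a small neighbourhood of a circle. We continue both branches globally and determine their limiting behaviour. On one of them the sheet touches itself in the limit, with bounded length, bounded strength and no corners. On the other, the outer flow approaches stagnation on the sheet. We also find a new local branch, which has no rotational symmetry.
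\end{abstract}

\maketitle

\section{Introduction}

A vortex sheet is a weak solution of the 2D Euler equation whose vorticity is a measure $\omega=\gamma\,d\ell$ on a curve $\Gamma$. Here $d\ell$ is arclength, and $\Gamma$ will always be simple and closed, with outer normal $n$ and tangent $\tau=n^\perp$. The sheet moves with the Birkhoff--Rott velocity
\[
BR(x)=\frac1{2\pi}\,PV\!\int_\Gamma\frac{(x-x')^\perp}{|x-x'|^2}\,d\omega(x').
\]
By \cite[Lemma 2.1]{rigid}, the equations for a sheet rotating uniformly with angular velocity $\Omega$ are
\begin{equation}\label{BR}
(BR-\Omega x^\perp)\cdot n=0,\qquad \gamma\,(BR-\Omega x^\perp)\cdot\tau=\text{const}\qquad\text{on }\Gamma .
\end{equation}

Circles centred at the origin with constant strength solve \eqref{BR}. G\'omez-Serrano, Park, Shi and Yao proved that there are no other solutions with $\gamma>0$ and $\Omega\le0$ \cite{rigid}. In \cite{flex} they proved that non-circular, two-fold symmetric solutions bifurcate from the unit circle with $\gamma=2\Omega$. Their theorem is local. They followed the two resulting branches to large amplitude only numerically.

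The purpose of this paper is to construct these branches globally and to prove what happens at their ends (Theorem \ref{main}). One ends in self-contact and the other in stagnation. These conclusions carry no alternatives: closed loops and blow-up of the parameters are excluded. We also determine all the circles with nonzero circulation and angular velocity at which bifurcation occurs. There is one more than in \cite{flex} (Theorem \ref{second}).

\subsection{Steady solutions of the vortex sheet}
Rotating sheets made of segments were found by Protas and Sakajo \cite{PS}. Cao, Qin and Zou \cite{CQZ} and Cuba \cite{Cuba} desingularized point vortices into several small closed sheets. Murgante, Roulley and Scrobogna \cite{MRS} bifurcated from the circle in the presence of surface tension. Shimizu \cite{Sh} developed a local Fredholm theory for steady sheets, with the same ellipticity factor as in Lemma \ref{lin}. The closed sheets in these works are all perturbative. To our knowledge, \cite{flex} is the only earlier construction of a single non-circular closed sheet solving \eqref{BR}.

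Global branches are known in related problems: for vortex patches, by Hassainia, Masmoudi and Wheeler \cite{HMW} and Garc\'ia and Haziot \cite{GH}, and for hollow vortices, by Chen, Walsh and Wheeler \cite{hollow}. The use of angular monotonicity along a branch comes from \cite{HMW}. Free boundary monotonicity formulas were used to study the ends of branches of internal bores in \cite{bores}.

\subsection{Main strategy}
We write \eqref{BR} as a two-phase Bernoulli problem with a constant $\lambda$, whose sign distinguishes the two branches. Analytic global bifurcation theory continues each branch until something degenerates. The work lies in ruling out every degeneration but one.

The main difficulty is the limit $\lambda\to0$. A loop joining the two branches would have to cross $\lambda=0$, and the regularity theory we use for the Bernoulli problem is not uniform there. We show that any such limit is a rotating vortex patch whose vorticity is four times its angular velocity. Angular monotonicity gives a stability inequality for the patch, and testing it with a linear strain forces the patch to be a disk. So neither branch can approach $\lambda=0$ except at its starting point.

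When $\lambda$ stays away from zero we classify blow-up limits. Each is either flat, and then the sheet is uniformly regular, or two-sided, and then the sheet touches itself.

\subsection{Organization of the paper}
Section \ref{sec2} contains the reformulation, the functional spaces and the statements. The proofs are in Section \ref{sec3}. Two regularity lemmas are deferred to Appendix \ref{app}.

\section{The equations and the functional spaces}\label{sec2}

We normalize the circulation by $\int d\omega=2\pi$. Let $D$ and $E$ be the interior and exterior of $\Gamma$. For any $\Omega\in\R$ define $u$ and $v$ by
\begin{equation}\label{uv}
\begin{gathered}
\Delta u=-2\Omega\ \text{ in }D,\qquad \Delta v=-2\Omega\ \text{ in }E,\qquad u=v=0\ \text{ on }\Gamma,\\
v=\log|x|-\tfrac\Omega2|x|^2+O(1)\quad\text{as }|x|\to\infty .
\end{gathered}
\end{equation}
Extend $u$ and $v$ by zero, and put
\[
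\psi=v+u,\qquad U=v-u,\qquad p=-\partial_nu,\qquad q=\partial_nv .
\]

\begin{lemma}
A curve $\Gamma$ of class $C^{2,1/2}$ carries a solution of \eqref{BR} with circulation $2\pi$ if and only if
\begin{equation}\label{bern}
q^2-p^2=\lambda\quad\text{on }\Gamma
\end{equation}
for some constant $\lambda$. In that case $\gamma=p+q$, and
\begin{equation}\label{virial}
\lambda|D|=\pi-\Omega\int|x|^2\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N=\frac1{2\pi}\log|\cdot|$. The first equation in \eqref{BR} says that $\mathcal N*\omega-\frac\Omega2|x|^2$ is constant on $\Gamma$. Equivalently, it equals $\psi$ up to a constant, which means $\gamma=p+q$. The velocity in the rotating frame is then $\nabla^\perp\psi$, with traces $-p\tau$ inside and $q\tau$ outside. Hence $\gamma(BR-\Omega x^\perp)=\frac12(q^2-p^2)\tau$, which gives \eqref{bern}. Multiply this identity by $x^\perp$, integrate over $\Gamma$, and symmetrize the double integral to obtain \eqref{virial}.
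\end{proof}

We call $(\Gamma,\Omega,\lambda)$ a \emph{solution} if \eqref{bern} holds. Dilating $\Gamma$ by a factor $a$ divides $\Omega$ and $\lambda$ by $a^2$. The unit circle is a solution for every $\Omega$, with $p=\Omega$, $q=1-\Omega$ and $\lambda=1-2\Omega$. For it, the parameter $b$ of \cite{flex} equals $1/\Omega$.

Let $Q$ be the open first quadrant, let $(r,\theta)$ be polar coordinates, and set
\[
h=x^\perp\cdot n=-\tfrac12\partial_\tau|x|^2\quad\text{on }\Gamma .
\]
We say that $\Gamma$ is \emph{monotone} if it is symmetric about both axes, $h>0$ on $\Gamma\cap Q$, and $h$ has simple zeros at the two ends of this arc. Then $|x|$ decreases along the arc from $r_{\max}$ on the $x_1$-axis to $r_{\min}$ on the $x_2$-axis. In particular $\Gamma$ is not a circle. A solution is \emph{admissible} if $\Gamma$ is monotone, $\Omega>0$ and $q>0$. By Hopf's lemma it also has $p>0$, so $\gamma>0$.

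Suppose that monotone curves $\Gamma_j$ with $r_{\max}=1$ converge to a set $\Gamma_\infty$ in the Hausdorff distance, and that $r_{\min}(\Gamma_j)\to r_*$. A point of $\Gamma_\infty$ is a \emph{contact point} if it has the form
\[
(a,0)\ \text{ with }|a|<1,\qquad\text{or}\qquad(0,a)\ \text{ with }|a|>r_* .
\]
Such a point is the common limit of points $x_j\in\Gamma_j$ and of their mirror images in that axis. Both arcs joining $x_j$ to its image have length bounded below, because they pass through $(\pm1,0)$ in the first case and through $(0,\pm r_{\min})$ in the second. Thus the arc-chord constant $\sup\dist_{\Gamma_j}(x,x')/|x-x'|$ tends to infinity.

We parametrize curves by their exterior conformal maps. Define
\begin{align*}
\mathcal X&=\Big\{\varphi(w)=\sum_{k\ge1}a_kw^{1-2k}\in C^{2,1/2}(\{|w|\ge1\}):\ a_k\in\R\Big\},\\
\mathcal Y&=\{g\in C^{1,1/2}(\R):\ g\text{ is even and $\pi$-periodic}\}.
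\end{align*}
Let $\mathcal O$ be the open set of $f\in\mathrm{id}+\mathcal X$ that are injective on the unit circle and have $f'\ne0$ there. Each such $f$ maps $\{|w|>1\}$ conformally onto the exterior of a curve $\Gamma$ of logarithmic capacity one. Equation \eqref{bern} becomes
\[
\mathcal F(f,\Omega,\lambda):=(q^2-p^2)\circ f-\lambda=0,\qquad \mathcal F:\mathcal O\times\R^2\to\mathcal Y .
\]
Capacity one implies $1\le r_{\max}\le2$. We can therefore pass freely between this normalization and $r_{\max}=1$, which is the one used in the main theorem.

\begin{theorem}\label{main}
There are two continuous curves
\[
\mathcal C^\pm=\{(\Gamma(s),\Omega(s),\lambda(s)):0<s<\infty\}
\]
of admissible solutions with $r_{\max}=1$ and $\pm\lambda(s)>0$. They tend to $(\partial B_1,\frac12,0)$ as $s\to0$, and they admit a real-analytic reparametrization near each point. Every $\Gamma(s)$ and its strength are real-analytic. There is a constant $K$ such that, on both curves and for all $s\ge1$,
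\begin{equation}\label{Kbounds}
K^{-1}\le\Omega,\ |\lambda|,\ \gamma\le K,\qquad \operatorname{length}(\Gamma)\le K .
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(a)] \emph{(Self-contact.)} On $\mathcal C^+$ the arc-chord constant of $\Gamma(s)$ tends to infinity as $s\to\infty$. More precisely, every sequence $s_j\to\infty$ has a subsequence along which $\Gamma(s_j)$ converges to a closed curve $\Gamma_\infty$ of finite length that has a contact point. The set $\Gamma_\infty$ has a tangent line at every point. The velocities converge in $L^2_{loc}$ to a uniformly-rotating weak solution of the Euler equation.
\item[(b)] \emph{(Stagnation.)} On $\mathcal C^-$ we have $\min_{\Gamma(s)}q\to0$ as $s\to\infty$.
\end{itemize}
\end{theorem}

Up to scaling and a rotation by $\pi/2$, the solutions of \cite{flex} are the initial pieces of $\mathcal C^\pm$. By continuity, every number larger than $\pi/2$ is the arc-chord constant of some analytic rotating sheet of positive strength. We do not determine on which axis the contact in (a) occurs. In (b) we do not claim that the sheet becomes singular, and the branch may well continue outside the admissible class.

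\begin{theorem}\label{second}
Consider curves of capacity one, with no symmetry assumed.
\begin{itemize}
\item[(a)] If $\Omega_0\notin\{0,\frac12,1\}$, every solution that is $C^{2,1/2}$-close to $(\partial B_1,\Omega_0,1-2\Omega_0)$ has $\Gamma=\partial B_1$.
\item[(b)] At $\Omega_0=1$ a curve of solutions with $\gamma>0$ bifurcates from the unit circle. These sheets are not circles, and no nontrivial rotation about the origin leaves them invariant.
\end{itemize}
\end{theorem}

\section{Proof of the Main Theorem}\label{sec3}

\subsection{The linearized operator and the local branches}
Let $\kappa$ be the curvature of $\Gamma$, equal to $1$ on the unit circle. For a function $g$ on $\Gamma$, let $\Lambda^-g$ be $\partial_n$ of its harmonic extension to $D$. Let $\Lambda^+g$ be $-\partial_n$ of its bounded harmonic extension to $E$. Set
\[
\mathcal Lk=q\Lambda^+(qk)+p\Lambda^-(pk)-\big(2\Omega(p+q)+\lambda\kappa\big)k .
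\]
By Lemma \ref{higher}, every solution with $q>0$ is real-analytic.

\begin{lemma}\label{lin}
The map $\mathcal F$ is real-analytic. At a smooth solution,
\[
D_f\mathcal F\,\varphi=2(\mathcal Lk)\circ f,\qquad\text{where }\ k\circ f=|f'|\operatorname{Re}\frac{\varphi}{wf'} .
\]
If $\Omega>0$, the operators $D_{(f,\Omega)}\mathcal F$ and $D_{(f,\lambda)}\mathcal F$ are Fredholm of index zero. The same is true at the unit circle for every $\Omega$.
\end{lemma}

\begin{proof}
The function $v\circ f+\frac\Omega2|f|^2-\log|w|$ is the bounded harmonic extension of the boundary values of $\frac\Omega2|f|^2$. Hence
\begin{equation}\label{qf}
(q\circ f)\,|f'|=1-\Omega R(f),\qquad R(f)=\tfrac12|\partial_\theta|\,|f|^2+\operatorname{Re}(\bar f\,wf'),
\end{equation}
and $q\circ f$ is analytic in $(f,\Omega)$. To treat $p$, fix $f_0$ and extend $(f-f_0)\circ f_0^{-1}$ from $\Gamma_0$ to $\overline{D_0}$ by a bounded linear operator. Pull the Dirichlet problem for $u$ back to $D_0$. Its coefficients depend analytically on $f$, hence so does its solution in $C^{2,1/2}$.

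The normal displacement produced by $\varphi$ is $k$. The tangential displacement does not contribute, since $q^2-p^2$ is constant. The shape derivatives of $v$ and $u$ are the bounded harmonic functions with boundary values $-qk$ and $pk$. On $\Gamma$ we have
\begin{equation}\label{nn}
\partial_n^2v=-2\Omega-\kappa q,\qquad \partial_n^2u=-2\Omega+\kappa p .
\end{equation}
Therefore $\delta q=\Lambda^+(qk)-(2\Omega+\kappa q)k$ and $\delta p=-\Lambda^-(pk)+(2\Omega-\kappa p)k$, which gives the formula.

In the variable $\theta$, the operator $\mathcal L:C^{2,1/2}\to C^{1,1/2}$ is a compact perturbation of $(p^2+q^2)|f'|^{-1}|\partial_\theta|$. As $p^2+q^2>0$, it has index zero on even $\pi$-periodic functions. The map $\varphi\mapsto\operatorname{Re}(\varphi/wf')$ is an isomorphism onto those with mean zero. So $D_f\mathcal F$ has index $-1$, and one more scalar variable gives index zero.
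\end{proof}

At the unit circle, $\varphi=w^{1-m}$ gives $k=\cos m\theta$, and $\mathcal L$ multiplies the $m$-th Fourier mode by
\begin{equation}\label{symbol}
\sigma_m=m\big(\Omega^2+(1-\Omega)^2\big)-1 .
\end{equation}
Thus $\sigma_1=2\Omega(\Omega-1)$, $\sigma_2=(1-2\Omega)^2$, and $\sigma_m\ge\frac m2-1>0$ for $m\ge3$.

\begin{proof}[Proof of Theorem \ref{second}]
Lemma \ref{lin} holds with the same proof for $\varphi=\sum_{k\ge0}a_kw^{-k}$, with either complex or real coefficients. Part (a) follows from \eqref{symbol} and the implicit function theorem.

For (b), take real coefficients and eliminate $\lambda$ by projecting out the mean. At $\Omega=1$ the kernel is spanned by $\varphi=1$, the cokernel is spanned by $\cos\theta$, and $\partial_\Omega\sigma_1=2$. The Crandall--Rabinowitz theorem \cite{CR} gives solutions $f=w+t+o(t)$, with $\gamma$ close to $1$. A rotational symmetry about the origin would force $a_0=0$, which is false for small $t\ne0$. If $\Gamma$ were a circle, then $f=w+a_0$ and $p=\Omega$. But \eqref{qf} then gives $q=1-\Omega-2\Omega a_0\cos\theta$, contradicting \eqref{bern}.
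\end{proof}

The next proposition is essentially the theorem of \cite{flex}. We need it in our spaces and with some extra information, so we give a short proof based on ellipses.

\begin{proposition}\label{local}
The admissible zeros of $\mathcal F$ near $(\mathrm{id},\frac12,0)$ form two analytic arcs $\mathcal C^\pm_{loc}$, given for small $t>0$ by
\[
f=w+t/w+O(t^3),\qquad 1-2\Omega=\pm t+O(t^2),\qquad\lambda=\pm t+O(t^2).
\]
Along them $D_{(f,\Omega)}\mathcal F$ is invertible.
\end{proposition}

\begin{proof}
Put $\mu=1-2\Omega$. For the ellipse $f_t=w+t/w$, let $J=|f_t'|^2=1+t^2-2t\cos2\theta$. From \eqref{qf} and the explicit quadratic $u$ we get
\[
q=\frac{\mu+\Omega J}{\sqrt J},\qquad p=\Omega\,\frac{1-t^2}{1+t^2}\sqrt J,\qquad
q^2-p^2=\frac{\mu^2}J+2\mu\Omega+\frac{4\Omega^2t^2}{(1+t^2)^2}J .
\]
Write $\epsilon=|t|+|\mu|$. The non-constant part of the last expression is $2t(\mu^2-t^2)\cos2\theta+O(|t|\epsilon^3)$.

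Now let $f=f_t+g$, where $g$ has no $w^{-1}$ term. By \eqref{symbol} and the implicit function theorem, the modes $m\ge4$ of $\mathcal F=0$ determine an analytic function $g(t,\mu)=O(|t|\epsilon^2)$. The mean determines $\lambda=\mu+O(\epsilon^2)$. Since $\mathcal L$ is diagonal at the circle, $g$ changes the mode $m=2$ only by $O(\epsilon\|g\|)$. The remaining equation is therefore
\[
2t\big(\mu^2-t^2+O(\epsilon^3)\big)=0 .
\]
By the analytic Morse lemma, its solutions are $t=0$ and two arcs $\mu=\pm t+O(t^2)$.

On these arcs $q$ and $\Omega$ are close to $\frac12$, and $-\partial_\theta|f|^2=4t\sin2\theta+O(t^3)$ in $C^1$. So the solution is admissible exactly when $t>0$. There the reduced equation has nonzero gradient, so the kernel of the full derivative $D\mathcal F$ is the tangent line of the arc. Since $d\lambda/dt\neq0$, the index-zero operator $D_{(f,\Omega)}\mathcal F$ is injective, hence invertible.
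\end{proof}

\subsection{Monotonicity and a stability inequality}
Let $W^+=\partial_\theta v$ in $E$ and $W^-=-\partial_\theta u$ in $D$. These are bounded harmonic functions with boundary values $qh$ and $ph$. Rotation invariance gives $\mathcal Lh=0$, that is,
\begin{equation}\label{jac}
q\,\partial_nW^+-p\,\partial_nW^-=-\big(2\Omega(p+q)+\lambda\kappa\big)h\quad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{nodal}
Consider a solution that is symmetric about both axes, with $\Omega>0$ and $q>0$. Suppose that $h\ge0$ on $\Gamma\cap Q$ and $h\not\equiv0$. Then the solution is admissible, and $\partial_\theta U>0$ in $Q\setminus\Gamma$. If $r_{\max}=1$, then $v>0$ in $E\cap\overline{B_1}$.
\end{lemma}

\begin{proof}
The functions $W^\pm$ vanish on the axes, so they are positive in $Q\setminus\Gamma$ by the maximum principle. At a zero of $h$ in $Q$, Hopf's lemma gives $\partial_nW^+>0>\partial_nW^-$, contradicting \eqref{jac}.

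Suppose that $\partial_\tau h=0$ at an endpoint $z$ of $\Gamma\cap Q$, and orient $\tau$ into $Q$. Both $W^\pm$ extend harmonically near $z$, and their gradients vanish at $z$. The leading Taylor polynomial of each is harmonic, has degree at least two, and is nonnegative on a quarter-plane. So it has degree exactly two, and $\partial_n\partial_\tau W^+>0>\partial_n\partial_\tau W^-$ at $z$. Differentiating \eqref{jac} along $\Gamma$ at $z$ gives a contradiction.

Finally, for $r_{\min}\le r\le1$ the circle of radius $r$ meets $\Gamma\cap\overline Q$ exactly once. Beyond that point $v$ increases with $\theta$, starting from zero.
\end{proof}

The next inequality is in the spirit of Sternberg and Zumbrun \cite{SZ}. It will prevent the sheet from filling a region with thin layers.

\begin{lemma}\label{stab}
For an admissible solution with $r_{\max}=1$ and any $\eta\in C_c^\infty(Q\cap B_1)$,
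\[
\Omega\int\eta^2\,d\omega\le\int\big(|\nabla\psi|^2+2\Omega\psi\big)|\nabla\eta|^2\,dx .
\]
\end{lemma}

\begin{proof}
In $(Q\cap B_1)\setminus\Gamma$, the functions $P=(|\nabla\psi|^2+2\Omega\psi)^{1/2}$ and $W=\partial_\theta U$ are positive. The matrix $T=D^2\psi+\Omega I$ is trace-free; call its eigenvalues $\pm t$. Then $P\nabla P=T\nabla\psi$ and $\Delta(P^2/2)=2t^2$. Hence $|\nabla P|\le|t|$ and $P\Delta P\ge0$.

Let $Z=P\nabla P-P^2\nabla W/W$. Off $\Gamma$ we have $\dv Z=P\Delta P+|Z|^2/P^2$. Across $\Gamma$, the jump of $P\partial_nP$ (outer minus inner) is $-\lambda\kappa-\Omega(p+q)$, by \eqref{nn}. The jump of $-P^2\partial_nW/W$ is $2\Omega(p+q)+\lambda\kappa$, by \eqref{jac}. So, in distributions,
\[
\dv Z\ge|Z|^2/P^2+\Omega\,\omega .
\]
Test with $\eta^2$ and use $2|\eta Z\cdot\nabla\eta|\le\eta^2|Z|^2/P^2+P^2|\nabla\eta|^2$.
\end{proof}

\subsection{Uniform bounds}

\begin{lemma}\label{bounds}
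There is an absolute constant $M$ such that every admissible solution with $r_{\max}=1$ satisfies
\[
\Omega+|\lambda|+p+q\le M,\qquad |\nabla\psi|\le M(1+|x|),\qquad \sqrt{|\lambda|}\,\operatorname{length}(\Gamma)\le2\pi .
\]
\end{lemma}

\begin{proof}
Since $\gamma=p+q\ge\sqrt{|\lambda|}$, the last inequality holds. The length is at least $4$, so $\lambda$ is bounded.

If $r_{\min}\ge\frac12$, then $2\Omega|D|=\int p\,d\ell\le2\pi$ gives $\Omega\le4$. Otherwise, for each $r\in[\frac12,\frac34]$ there is $x_r\in\Gamma$ with $|x_r|=r$. Since $\mathcal N*\omega-\frac\Omega2|x|^2$ is constant on $\Gamma$,
\[
\tfrac7{32}\Omega\le\mathcal N*\omega(1,0)-\mathcal N*\omega(x_r)\le\log2-\frac1{2\pi}\int\log\big|r-|x'|\big|\,d\omega(x') .
\]
Averaging in $r$ gives $\frac7{32}\Omega\le1+\log16$.

By comparison, $0\le u\le\Omega/2$. Also $v=G+\Omega(H-|x|^2/2)$ in $E$, where $H$ is harmonic with $0\le H\le\frac12$, and $G$ is the Green function of $E$ with pole at infinity. As $[-1,1]\times\{0\}\subset\overline D$, the function $G$ is at most the Green function of the complement of this segment. So $u$ and $|v|$ are locally uniformly bounded. They are nonnegative, their product vanishes, and their Laplacians are at least $-2\Omega$. For such a pair, the theorem of Caffarelli, Jerison and Kenig \cite[Theorem 1.3]{CJK} and Caccioppoli's inequality give
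\[
\rho^{-4}\int_{B_\rho(x)}|\nabla u|^2\int_{B_\rho(x)}|\nabla v|^2\le M\qquad(x\in\Gamma,\ 0<\rho<\tfrac12).
\]
Letting $\rho\to0$ bounds $pq$, and then \eqref{bern} bounds $p$ and $q$. Finally, $\nabla\psi+\Omega x$ is harmonic off $\Gamma$ and vanishes at infinity, so the maximum principle applies.
\end{proof}

In the next two subsections, $(\Gamma_j,\Omega_j,\lambda_j)$ is a sequence of admissible solutions with $r_{\max}=1$. After passing to a subsequence,
\[
\Omega_j\to\Omega,\quad\lambda_j\to\lambda,\quad\Gamma_j\to\Gamma_\infty,\quad r_{\min}(\Gamma_j)\to r_*,\quad (u_j,v_j)\to(u,v)\ \text{ locally uniformly}.
\]
The limits satisfy $uv=0$ and $u\ge0$, and each has Laplacian $-2\Omega$ where it is nonzero. By Lemma \ref{nodal}, $v\ge0$ in $\overline{B_1}$, and both $v$ and $U=v-u$ are nondecreasing in $\theta$ in $Q$. Also $v=0$ on $[-1,1]\times\{0\}$ and in $B_{r_*}$.

\subsection{Rigidity as $\lambda\to0$}

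\begin{proposition}\label{zero}
If $\lambda=0$, then $\Omega=\frac12$ and $\Gamma_j\to\partial B_1$ in $C^k$ for every $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: $|\Delta U|\le2\Omega$.} It suffices to prove this in the viscosity sense. Suppose that $U-\phi$ has a strict local minimum at $x_0$, where $\phi$ is a quadratic polynomial with $\Delta\phi>2\Omega$.

Assume first that $|\nabla\phi|\ge c>0$ near $x_0$. Fix a small $\varepsilon>0$. For large $j$, the function $(1-\varepsilon)v_j-u_j-\phi$ has a local minimum at some $x_j$ near $x_0$. Its Laplacian is negative off $\Gamma_j$, so $x_j\in\Gamma_j$. At that point $\nabla\phi=gn$ with $p_j\le g\le(1-\varepsilon)q_j$. Hence $\lambda_j\ge2\varepsilon c^2$, a contradiction.

If $\nabla\phi(x_0)=0$, we use a device of Imbert and Silvestre \cite{IS}. Translate so that $x_0=0$, and let $e$ be a unit eigenvector of $D^2\phi$ with positive eigenvalue. For small $\delta>0$, the function $U-\phi-\delta|x\cdot e|$ has a local minimum at some $x_\delta$ near $0$. Replacing $e$ by $-e$ if needed, we may assume $x_\delta\cdot e\ge0$. Then $U-(\phi+\delta x\cdot e)$ also has a local minimum at $x_\delta$, and $\partial_e(\phi+\delta x\cdot e)\ge\delta$ there. Subtracting a small multiple of $|x-x_\delta|^2$ from the test function makes the minimum strict, and we are back in the first case.

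So $\Delta U\le2\Omega$. Exchanging the roles of $u$ and $v$ gives $\Delta U\ge-2\Omega$.

It follows that $U\in W^{2,k}_{loc}$ for all $k<\infty$, and that $\Delta U=0$ a.e.\ on $\{U=0\}$. Therefore
\[
\zeta:=\Delta U+2\Omega=2\Omega(1-\sgn U)\one_{B_1}\in[0,4\Omega].
\]
The behaviour at infinity in \eqref{uv} passes to the limit. Thus $U=\mathcal N*\zeta-\frac\Omega2|x|^2+\text{const}$ and $\int\zeta=2\pi$. In particular $\Omega>0$.

In $Q$, the function $\zeta$ is nonincreasing in $\theta$. So $\partial_\theta U$ is continuous, nonnegative and superharmonic in $Q$. It is either positive in $Q$ or identically zero.

\emph{Step 2: $\partial_\theta U\equiv0$.} Suppose that $\partial_\theta U>0$ in $Q$. Since $U(1,0)=0$, we have $U>0$ on $\partial B_1\cap Q$. Hence $\Sigma=\{U=0\}\cap B_1\cap Q$ is a $C^1$ curve, relatively closed in $Q$, across which $\zeta$ jumps from $4\Omega$ to $0$. Let $\nu$ be the measure $4\Omega|\nabla U|^{-1}d\ell$ on $\Sigma$. In $Q$ we have
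\[
\nabla\zeta=-(\nabla U)\,\nu,\qquad -\Delta\,\partial_\theta U=(\partial_\theta U)\,\nu .
\]
Let $X=x_2\partial_1+x_1\partial_2$, a divergence-free strain field. For $\varphi\in C_c^\infty(Q)$ we obtain
\begin{equation}\label{picone}
\int\varphi^2\,d\nu\le\int_Q|\nabla\varphi|^2,\qquad \int_Q\zeta\,X\varphi=\int\varphi\,XU\,d\nu .
\end{equation}
The inequality comes from testing the second equation above with $\varphi^2/\partial_\theta U$, and the identity comes from the first equation.

By truncation and mollification, the inequality extends to all continuous $\varphi$ with $\nabla\varphi\in L^2$ that vanish on $\partial Q$ and at infinity. The function $XU$, cut off radially outside $B_2$, is of this kind, because it is odd in each variable. So $XU\in L^2(\nu)$, and the identity extends to the same class.

This class also contains $Y=\mathcal N*(X\zeta)$, which satisfies $\int_Q|\nabla Y|^2=\int_Q\zeta\,XY$. By \eqref{picone},
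\[
\int_Q|\nabla Y|^2=\int Y\,XU\,d\nu\le\|\nabla Y\|_{L^2(Q)}\|XU\|_{L^2(\nu)},\qquad
\|XU\|^2_{L^2(\nu)}=\int_Q\zeta\,X(XU).
\]
Hence $\int_Q\zeta\,XY\le\int_Q\zeta\,X(XU)$. By symmetry,
\[
\int_{\R^2}\zeta\,X(XU-Y)\ge0 .
\]

Let $\vartheta$ be the polar angle of $x-x'$. Since the field $X$ is linear,
\[
(XU-Y)(x)=\frac1{2\pi}\int\sin2\vartheta\;\zeta(x')\,dx'-2\Omega x_1x_2 .
\]
We have $X(x_1x_2)=|x|^2$ and $X\sin2\theta=2\cos^22\theta$. Symmetrizing the double integral therefore gives
\begin{equation}\label{lower}
4\pi\Omega\int|x|^2\zeta\le\iint\cos^22\vartheta\;\zeta(x)\zeta(x')\,dx\,dx' .
\end{equation}

On the other hand, polar coordinates centred at $x=re^{i\theta}$ give
\[
\int_{|x'|<r}\cos^22\vartheta\,dx'=\int_{-\pi/2}^{\pi/2}2r^2\cos^2t\,\cos^2(2\theta+2t)\,dt=\frac{\pi r^2}2 .
\]
Since $0\le\zeta\le4\Omega$, the right side of \eqref{lower} equals
\[
2\int\zeta(x)\int_{|x'|<|x|}\cos^22\vartheta\;\zeta(x')\,dx'\,dx\le4\pi\Omega\int|x|^2\zeta .
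\]
So equality holds. This forces $\zeta=4\Omega$ a.e.\ in $B_{|x|}$ for $\zeta$-almost every $x$. Then $\zeta$ and $U$ are radial, a contradiction.

\emph{Step 3: identification of $U$.} Now $U$ is radial, and $U\le0$ on $[0,1]\times\{0\}$. So $U\le0$ and $\Delta U\ge0$ in $B_1$. By the strong maximum principle, either $U\equiv0$ or $U<0$ in $B_1$.

In the first case $\psi_j\to0$ uniformly in $B_1$. As $\psi_j\ge0$ and $\Delta\psi_j\ge-2\Omega_j$ there, Caccioppoli's inequality gives $\nabla\psi_j\to0$ in $L^2_{loc}(B_1)$. At the same time $\omega_j=\Delta\psi_j+2\Omega_j\rightharpoonup2\Omega\,dx$ in $B_1$. This contradicts Lemma \ref{stab}.

Hence $\zeta=4\Omega\one_{B_1}$ and $\Omega=\frac12$. So $U=\frac14(r^2-1)$ for $r\le1$, and $U=\log r-\frac14(r^2-1)$ for $r\ge1$.

\emph{Step 4: smooth convergence.} We have $U>0$ on $\partial B_{5/4}$, and $v_j$ is superharmonic in $E_j$. So for large $j$, inside $B_{5/4}$, we have $U_j>0$ in $E_j$ and $U_j<0$ in $D_j$. It follows that $\Gamma_j\to\partial B_1$ in the Hausdorff distance.

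The limit $U$ is $C^{1,1}$, with $|\nabla U|=\frac12$ on $\partial B_1$. For a small fixed $\rho_0$ and all large $j$, Lemma \ref{flat} therefore applies to $U_j(x+\rho_0\,\cdot)/\rho_0$ at every $x\in\Gamma_j$. So the curves are uniformly $C^{1,\alpha}$. By Schauder estimates $q_j\to\frac12$ uniformly, and Lemma \ref{higher} completes the proof.
\end{proof}

\subsection{Blow-up analysis for $\lambda\ne0$}
In this subsection we assume that
\begin{equation}\label{nondeg}
\lambda\ne0\qquad\text{and}\qquad q_j\ge c>0\ \text{ on }\Gamma_j .
\end{equation}
If $\lambda>0$, the second condition follows from \eqref{bern}. If $\lambda<0$, we also have $p_j\ge c$.

A \emph{blow-up} at $x_0\in\Gamma_\infty$ is a locally uniform limit $(u_0,v_0)$ of $(u,v)(x_0+\rho_k\,\cdot)/\rho_k$ with $\rho_k\to0$. Choose any indices $j_k$ that grow fast enough. Then the rescalings of $(u_{j_k},v_{j_k})$ have the same limit, and the Hausdorff distance from $\Gamma_{j_k}$ to $\Gamma_\infty$ is $o(\rho_k)$. We write $t^\pm=\max(\pm t,0)$.

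\begin{lemma}\label{blow}
For every blow-up there are a unit vector $e$ and a number $a\ge c/4$ such that the rescaled curves $\Gamma_{j_k}$ converge locally to the line $e^\perp$, and one of the following holds.
\begin{itemize}
\item[(I)] $v_0=a(x\cdot e)^+$. Compact subsets of $\{x\cdot e>0\}$ eventually lie in the rescaled $E_{j_k}$, and those of $\{x\cdot e<0\}$ in the rescaled $D_{j_k}$.
\item[(II)] $v_0=a|x\cdot e|$. This case occurs only if $\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For any solution, \eqref{uv} and \eqref{bern} show that the tensor
\[
S=\nabla\psi\otimes\nabla\psi-\big(\tfrac12|\nabla\psi|^2-2\Omega\psi+\tfrac\lambda2\one_E\big)I
\]
is divergence-free in $\R^2$. Use coordinates centred at a point of $\Gamma$, and consider the functional of Weiss \cite{Weiss},
\[
\mathcal W(\rho)=\rho^{-2}\int_{B_\rho}\big(|\nabla\psi|^2+\lambda\one_E\big)-\rho^{-3}\int_{\partial B_\rho}\psi^2 .
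\]
By Lemma \ref{bounds}, $\mathcal W$ is uniformly bounded for $\rho\le1$. Integrate $\dv(Sx)=4\Omega\psi-\lambda\one_E$ over $B_\rho$, and use $\int_{B_\rho}|\nabla\psi|^2=\int_{\partial B_\rho}\psi\,\partial_r\psi+2\Omega\int_{B_\rho}\psi$. This yields
\[
\mathcal W'(\rho)=2\rho^{-4}\int_{\partial B_\rho}(x\cdot\nabla\psi-\psi)^2+O(1),
\]
with a uniform error. Hence $\int_{B_1}|x|^{-4}(x\cdot\nabla v_j-v_j)^2$ is uniformly bounded, in coordinates centred at any point of $\Gamma_j$. By weak lower semicontinuity, the same integral for $v$, centred at $x_0$, is finite. It follows that $v_0$ is homogeneous of degree one.

The function $v_0$ is harmonic where it is nonzero. So it is linear on each component of $\{v_0\neq0\}$, and each component is a half-plane. Thus $v_0=a(x\cdot e)^++b(x\cdot e)^-$ for some $e$ and some real $a\ge b$.

Next, $\Delta v_j=q_j\,d\ell-2\Omega_j\one_{E_j}$. Since $\Gamma_j$ is connected, $q_j\,d\ell$ gives mass at least $c\rho$ to each ball of radius $\rho\le1$ centred on $\Gamma_j$. After rescaling, these measures converge to $\Delta v_0=(a+b)\,d\ell|_{e^\perp}$. Therefore $a+b\ge c/2$, and the rescaled curves converge to $e^\perp$.

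Along a subsequence, each open half-plane is thus eventually occupied by a single phase, on compact subsets. For $\{x\cdot e>0\}$ this phase is $E$, as $a>0$. If the other half-plane lies in $D$, then $b=0$. If it lies in $E$, then $u_0=0$, and the gradients converge boundedly and almost everywhere. Passing to the limit in $\dv S=0$ gives $a^2=b^2$, so $b=a$. The phase is therefore determined by $v_0$, and no subsequence is needed.

Finally, if $\lambda<0$ then $p_j\ge c$, and the mass argument gives $\Delta u_0\ne0$. This excludes (II).
\end{proof}

We use the following result of De Silva, Ferrari and Salsa \cite[Theorem 1.1]{DFS}. Let $g$ be a Lipschitz viscosity solution in $B_1$ of the two-phase problem
\[
\Delta g=F\ \text{ in each phase},\qquad |\nabla g^+|^2-|\nabla g^-|^2=1\ \text{ on }\partial\{g>0\},
\]
where $F$ is bounded and is continuous in each phase. There is $\bar\delta>0$ such that, if $g\le0$ in $\{x\cdot e\le-\bar\delta\}$ and $g>0$ in $\{x\cdot e>\bar\delta\}$, then $\partial\{g>0\}$ is a $C^{1,\alpha}$ graph in $B_{1/2}$. The number $\bar\delta$, and the $C^{1,\alpha}$ bounds given by their proof, depend only on $\|F\|_\infty$ and the Lipschitz constant of $g$.

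\begin{lemma}\label{typeI}
If some blow-up at $x_0$ is of type (I), then in a fixed neighbourhood of $x_0$ the curves $\Gamma_j$ are uniformly $C^{1,\alpha}$ graphs for all large $j$.
\end{lemma}

\begin{proof}
We first show that $v_{j_k}>0$ in $E_{j_k}\cap B_{\rho_k}(x_0)$ for large $k$. Inside $\overline{B_1}$ this is Lemma \ref{nodal}, so we may assume $x_0=e^{i\theta_0}$. Since $D_j\subset B_1$, the vector $e$ of Lemma \ref{blow} equals $x_0$.

Use the conformal coordinates $\xi=(\theta-\theta_0)/\rho_k$ and $\eta=(\log r)/\rho_k$. The function $v_{j_k}/\rho_k$ is superharmonic for $\eta>0$, is nonnegative for $\eta=0$, and converges locally uniformly to $a\eta$ on $\{\eta\ge0\}$. Let $|\xi_0|\le2$. On the boundary of the rectangle $|\xi-\xi_0|\le2$, $0\le\eta\le2$, it eventually dominates the harmonic function
\[
\tfrac a4\big(\eta+\tfrac12\eta^2-\tfrac12(\xi-\xi_0)^2\big).
\]
It therefore dominates it inside as well. Taking $\xi=\xi_0$ proves the claim.

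It follows that, for large $k$, the rescaling of $(\sgn\lambda)\,U_{j_k}/\sqrt{|\lambda_{j_k}|}$ from $B_{\rho_k}(x_0)$ to $B_1$ satisfies the hypotheses of the theorem just quoted, with uniform constants. This holds for every sufficiently fast sequence $j_k$. So there is a single $k$ for which the hypotheses hold at scale $\rho_k$ for all large $j$. Otherwise we could choose each $j_k$ to violate them.
\end{proof}

\begin{lemma}\label{typeII}
If all blow-ups at $x_0$ are of type (II), then $\Gamma_\infty$ has a tangent line at $x_0$, and $\Gamma_\infty$ has a contact point.
\end{lemma}

\begin{proof}
By symmetry we may take $x_0\in\overline Q$. Suppose first that $x_0$ lies on the $x_1$-axis. Since $v=0$ on $[-1,1]\times\{0\}$, the line $e^\perp$ is horizontal for every blow-up, and it is the tangent line. This is impossible at $(1,0)$, because $\Gamma_\infty\subset\overline{B_1}$. So $x_0$ is a contact point.

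Otherwise $x_0=r_0e^{i\theta_0}$ with $r_0>0$ and $0<\theta_0\le\frac\pi2$. By monotonicity, $v(r_0e^{i\theta})=0$ for $0\le\theta\le\theta_0$. So $e$ is radial for every blow-up, which gives the tangent line. Since always $a\ge c/4$, we have $v(re^{i\theta_0})\ge\frac c8|r-r_0|$ for $r$ near $r_0$. By monotonicity again,
\begin{equation}\label{wedge}
v(re^{i\theta})\ge\tfrac c8|r-r_0|\qquad\text{for $r$ near $r_0$ and }\theta_0\le\theta\le\tfrac\pi2 .
\end{equation}

Let $\theta_1$ be the largest angle in $[\theta_0,\frac\pi2]$ with $v(r_0e^{i\theta_1})=0$, and put $z=r_0e^{i\theta_1}$. By \eqref{wedge}, $v$ is not differentiable at $z$, so $z\in\Gamma_\infty$. For the same reason every blow-up at $z$ is of type (II), and as before $e$ is radial.

If $\theta_1<\frac\pi2$, then $v>0$ for $r$ near $r_0$ and $\theta_1<\theta<\frac\pi2$. A blow-up at $z$ would then be harmonic in the half-plane $\{x\cdot z^\perp>0\}$, and $a|x\cdot e|$ is not. Hence $z=(0,r_0)$. Since $v=0$ in $B_{r_*}$, \eqref{wedge} forces $r_0>r_*$. So $z$ is a contact point.
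\end{proof}

\begin{proposition}\label{compact}
Assume \eqref{nondeg}. Then $\Gamma_\infty$ has a tangent line at every point. If $\lambda<0$, or if $\Gamma_\infty$ has no contact point, then a subsequence converges in every $C^k$ to an admissible solution.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{typeI} and \ref{typeII}. Under either additional hypothesis, Lemma \ref{typeI} applies at every point of the compact set $\Gamma_\infty$. By Lemma \ref{higher}, a subsequence converges in every $C^k$ to a solution with $q\ge c$, $\Omega\ge0$, and $h\ge0$ on $\Gamma_\infty\cap Q$. The conformal maps converge as well, by the Kellogg--Warschawski theorem.

The limit is not a circle. Indeed, a circle with $\lambda\ne0$ has $\sigma_m\ne0$ for all even $m\ge2$, so all nearby zeros of $\mathcal F$ are circles.

If $\Omega=0$, then $p=0$ and $q=\sqrt\lambda$, so the length is $2\pi/\sqrt\lambda$. By \eqref{virial} the area is $\pi/\lambda$. This is equality in the isoperimetric inequality, which has just been excluded. So $\Omega>0$, and Lemma \ref{nodal} shows that the limit is admissible.
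\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use the following form of the Dancer--Buffoni--Toland theorem, due to Chen, Walsh and Wheeler.

\begin{theorem}[{\cite[Theorem 6.1]{CWW}}]\label{cww}
Let $\mathcal U$ be an open subset of a Banach space, and let $z_0\in\partial\mathcal U$. Let $F$ be a real-analytic map from $\mathcal U\times(0,\infty)$ to a Banach space, with $D_zF$ Fredholm of index zero at every zero of $F$. Let $\mathcal C_{loc}=\{(\tilde z(l),l):0<l<l_*\}$ be a continuous curve of zeros along which $D_zF$ is invertible, with $\tilde z(l)\to z_0$ as $l\to0$.

Then $\mathcal C_{loc}$ extends to a continuous curve of zeros $(z(s),l(s))$, $0<s<\infty$. This curve has a local analytic reparametrization near each point, and it lies outside $\mathcal C_{loc}$ for all large $s$. Moreover, with
\[
N(s)=\|z(s)\|+\frac1{\dist(z(s),\partial\mathcal U)}+l(s)+\frac1{l(s)},
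\]
either (i) $N(s)\to\infty$ as $s\to\infty$, or (ii) there are $s_j\to\infty$ such that $N(s_j)$ is bounded and $z(s_j)$ has no convergent subsequence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $z=(f-\mathrm{id},\Omega)\in\mathcal X\times\R$ and $l=\pm\lambda$. Let $\mathcal U$ be the set where $f\in\mathcal O$, $\Gamma$ is monotone, $\Omega>0$ and $q>0$. These conditions are open. Lemma \ref{lin} and Proposition \ref{local} verify the hypotheses of Theorem \ref{cww}, and we obtain curves $\mathcal C^\pm$ of admissible solutions. They consist of analytic sheets, by Lemma \ref{higher}.

\emph{The constant $\lambda$ stays away from zero.} Suppose that $\lambda(s_j)\to0$ with $s_j\to\infty$. By Proposition \ref{zero}, a subsequence converges to $(\mathrm{id},\frac12,0)$. By Proposition \ref{local} it eventually lies on $\mathcal C^\pm_{loc}$, contradicting Theorem \ref{cww}. Together with Lemma \ref{bounds} and $\gamma\ge\sqrt{|\lambda|}$, this proves all of \eqref{Kbounds} except the lower bound on $\Omega$.

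\emph{The angular velocity stays away from zero.} Normalize $r_{\max}=1$. By \eqref{virial}, $\lambda|D|\ge\pi(1-2\Omega)$, so $\Omega>\frac12$ on $\mathcal C^-$. Suppose that $\Omega(s_j)\to0$ on $\mathcal C^+$. Lemma \ref{bounds} gives
\[
\operatorname{length}(\Gamma)^2\le\frac{4\pi|D|}{1-2\Omega},
\]
so the isoperimetric deficit tends to zero. The circumradius is $1$, so Bonnesen's inequality \cite{Oss} shows that the inradius tends to $1$. Then $\Gamma_\infty=\partial B_1$, which has no contact point. Proposition \ref{compact} now gives an admissible limit with $\Omega=0$, which is absurd.

\emph{Alternative (ii) does not occur.} Suppose that $N(s_j)$ is bounded, and write $f_j$ for the conformal maps. They are uniformly Lipschitz on the unit circle. We show that Proposition \ref{compact} applies, which yields a convergent subsequence.

On $\mathcal C^+$, suppose that a limit has a contact point on the $x_1$-axis. Then $\operatorname{Im}f_j(e^{i\theta_j})\to0$ for some $\theta_j\in(0,\frac\pi2]$ bounded away from $0$. For suitable real $\varepsilon_j\to0$, the map $f_j+\varepsilon_j/w$ is real at $e^{i\theta_j}$. It then takes the same value at $e^{\pm i\theta_j}$, so it is not in $\mathcal O$. Hence $\dist(z(s_j),\partial\mathcal U)\to0$, a contradiction. Contact on the $x_2$-axis is excluded in the same way, using the real part and the points $e^{i\theta_j}$ and $e^{i(\pi-\theta_j)}$.

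On $\mathcal C^-$, suppose that $\min q\to0$ along a subsequence. By \eqref{qf}, multiplying $\Omega(s_j)$ by a factor $1+o(1)$ makes $q$ vanish somewhere. Again $\dist(z(s_j),\partial\mathcal U)\to0$, a contradiction.

\emph{Conclusion.} We now know that $N(s)\to\infty$. So no sequence of solutions with $s_j\to\infty$ converges to an admissible solution with $\lambda\ne0$. By Proposition \ref{compact}, $\min q\to0$ on $\mathcal C^-$, which is (b).

By the same proposition, on $\mathcal C^+$ every limit $\Gamma_\infty$ has a contact point and has a tangent line everywhere. In particular the arc-chord constant tends to infinity. The lengths are bounded, so $\Gamma_\infty$ is a closed curve of finite length, and it has zero area. The velocities are uniformly bounded and converge locally uniformly off $\Gamma_\infty$. They therefore converge in $L^2_{loc}$, and the weak form of the Euler equation passes to the limit. This proves (a).
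\end{proof}

\appendix
\section{Regularity of the sheet}\label{app}

\subsection{Higher regularity}
We use the partial hodograph method of Kinderlehrer, Nirenberg and Spruck \cite{KNS}.

\begin{lemma}\label{higher}
For a solution with $q>0$, the curve $\Gamma$ is real-analytic, and so are $u$ and $v$ up to $\Gamma$. Moreover, consider a family of solutions in a fixed ball, with $\Omega$ bounded and $q\ge c>0$. Suppose that in balls of a fixed radius centred on them, the curves are graphs with uniformly bounded $C^{1,\alpha}$ norm. Then the curves are uniformly bounded in $C^k$ for every $k$.
\end{lemma}

\begin{proof}
Write $u=\Omega\tilde u$, where $\Delta\tilde u=-2$ in $D$ and $\tilde u=0$ on $\Gamma$. By Schauder estimates and Hopf's lemma, $v$ and $\tilde u$ are uniformly $C^{1,\alpha}$ up to $\Gamma$, with normal derivatives bounded away from zero. Near a point where $n=(0,1)$, define $y^\pm(x_1,t)$ by
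\[
v(x_1,y^+)=t\quad(t\ge0),\qquad -\tilde u(x_1,y^-)=t\quad(t\le0).
\]
Let $A(\xi)$ be the gradient of $(1+\xi_1^2)/(2\xi_2)$, a function with positive definite Hessian for $\xi_2>0$. Then
\begin{gather*}
\dv A(\nabla y^+)=2\Omega,\qquad \dv A(\nabla y^-)=-2,\\
y^+=y^-\quad\text{and}\quad A_2(\nabla y^+)-\Omega^2A_2(\nabla y^-)=-\lambda/2\qquad\text{on }\{t=0\}.
\end{gather*}

The difference quotients of $y^\pm$ in $x_1$ are bounded. They solve a linear, uniformly elliptic transmission problem in divergence form, with $C^\alpha$ coefficients on each side. The Schauder estimate for this problem is uniform for bounded $\Omega$. This is standard when $|\Omega|$ is bounded below. For small $\Omega$, combine the conormal estimate in $\{t>0\}$ with the Dirichlet estimate in $\{t<0\}$, and absorb the term containing $\Omega^2$.

Hence $\partial_1y^\pm\in C^{1,\alpha}$, and the equations give $y^\pm\in C^{2,\alpha}$. Iterating yields all the $C^k$ bounds. After reflecting $y^-$ in $t$, we have an analytic elliptic system with complementing boundary conditions, so $y^\pm$ are analytic \cite{KNS}.
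\end{proof}

\subsection{Flatness for small $\lambda$}
The constants in \cite{DFS} are not uniform as $\lambda\to0$, so we prove the estimate needed in that regime. The scheme is De Silva's improvement of flatness \cite{DS}. For $\beta\in[\frac14,1]$ and small $\lambda$, set
\[
T_\beta(t)=\frac{t^+}{\sqrt{\beta^2+\lambda}}-\frac{t^-}{\beta}.
\]

\begin{lemma}\label{flat}
There are $\varepsilon_0,\alpha>0$ with the following property. Let $U$ be continuous in $B_1$, and let its zero set be a smooth curve $\Gamma\ni0$. Suppose that $U$ is smooth up to $\Gamma$ from each side, with slopes $q>0$ on the positive side and $p>0$ on the negative side, and that $q^2-p^2=\lambda$. If
\[
|\lambda|\le\varepsilon_0,\qquad|\Delta U|\le\varepsilon_0^2\ \text{ off }\Gamma,\qquad|T_{1/2}(U)-x\cdot e|\le\varepsilon_0
\]
for some unit vector $e$, then $\Gamma\cap B_\rho$ lies within $C\varepsilon_0\rho^{1+\alpha}$ of the tangent line at $0$ for all $\rho<1$. Here $C$ is an absolute constant.
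\end{lemma}

Applied at every point of a curve, this gives a uniform $C^{1,\alpha}$ bound.

\begin{proof}
We claim that there are $\rho\le\frac14$, $C_0$ and $\varepsilon_0$ with the following property. Suppose that $\varepsilon\le\varepsilon_0$, $|\lambda|\le\varepsilon_0$ and $\beta\in[\frac14,1]$, that $|\Delta U|\le\varepsilon^2$ off $\Gamma$, and that $|T_\beta(U)-x\cdot e|\le\varepsilon$ in $B_1$. Then
\begin{equation}\label{improve}
|T_{\beta'}(U)-x\cdot e'|\le\tfrac12\varepsilon\rho\ \text{ in }B_\rho,\qquad\text{with }\ |\beta'-\beta|+|e'-e|\le C_0\varepsilon .
\end{equation}
The function $U(\rho\,\cdot)/\rho$ then satisfies the same hypotheses with $\varepsilon/2$. If $\varepsilon_0$ is small, $\beta$ stays in $[\frac14,1]$ under iteration, and the lemma follows.

Suppose that the claim fails along a sequence with $\varepsilon\to0$ and $\lambda\to0$, and take $e=(0,1)$. Let $V=T_\beta(U)$ and $Z=(V-x_2)/\varepsilon$. Then $|Z|\le1$, and $\Delta Z=O(\varepsilon)$ off $\Gamma\subset\{|x_2|\le\varepsilon\}$. So a subsequence converges locally uniformly off the line $\{x_2=0\}$. The slopes $\hat q$ and $\hat p$ of $V$ on $\Gamma$ satisfy
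\begin{equation}\label{slopes}
(\beta^2+\lambda)(\hat q^2-1)=\beta^2(\hat p^2-1).
\end{equation}

Let $Z_*$ and $Z^*$ be the lower and upper half-relaxed limits of $Z$. We show that $Z_*$ is superharmonic. Otherwise $Z_*-\phi$ has a strict local minimum for some smooth $\phi$ with $\Delta\phi>0$. For a small fixed $\eta>0$, the function $Z-\phi-\eta|V|$ then has a local minimum nearby, along a subsequence. Its Laplacian is negative off $\Gamma$, so the minimum lies on $\Gamma$. At that point $g=|\nabla(x_2+\varepsilon\phi)|=1+O(\varepsilon)$ satisfies
\[
(1+\eta\varepsilon)\hat p\le g\le(1-\eta\varepsilon)\hat q .
\]
Then \eqref{slopes} gives $2\eta\varepsilon g^2(\beta^2+\lambda)\le|\lambda|\,|g^2-1|=o(\varepsilon)$, a contradiction. In the same way, $Z^*$ is subharmonic.

Thus $Z^*-Z_*\ge0$ is subharmonic and vanishes off a line, so it vanishes everywhere. Therefore $Z$ converges locally uniformly in $B_1$ to a harmonic function $Z_0$, with $|Z_0|\le1$ and $Z_0(0)=0$.

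Write $e+\varepsilon\nabla Z_0(0)=de'$ with $d>0$ and $|e'|=1$, and set $\beta'=d\beta$. Then $T_{\beta'}(U)=d^{-1}V\,(1+O(|\lambda|\varepsilon))$. Hence
\[
|T_{\beta'}(U)-x\cdot e'|\le C_1\varepsilon\rho^2+o(\varepsilon)\quad\text{in }B_\rho,
\]
with $C_1$ absolute. If $\rho$ was fixed with $C_1\rho\le\frac14$, this gives \eqref{improve}, a contradiction.
\end{proof}

\end{document}
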